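\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\cX{\mathcal{X}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\cG{\mathcal{G}}
\def\Var{\mathrm{Var}}
\def\poi{\mathrm{poi}}

\begin{document}
\title{Reconstructing the Missing Part of a Distribution: Instance-Optimal Error with the Exact Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ \textit{iid} samples from an unknown discrete distribution, how accurately can one recover, up to ordering, the probabilities of the missing letters, of the letters seen $l$ times, or of all the letters? This article studies the question for each distribution separately. A letter of probability $p$ is shown to contribute $\frac{\pi}{2}\,p/\sqrt{1+np\ln(e+\rho)}$ to the optimal $\ell_1$ error, where $\rho$ counts the letters whose probabilities are within about one standard error of $p$. An explicit estimator attains this error with no knowledge of the distribution or its support size, and a matching lower bound holds in a small neighbourhood of the distribution. For the whole probability vector, the formula is correct up to constant factors for every distribution whose error exceeds a constant multiple of $1/\sqrt n$. When letters with large $\rho$ and large $np\ln\rho$ dominate, it is asymptotically exact. Exact minimax risks follow. On $k$ letters with $2n\le k\ll n\ln n$, the risk for the missing part is asymptotic to $\frac{\pi}{2}e^{-n/k}\sqrt{k/(n\ln n)}$. For the whole vector, it is asymptotic to $\pi\sqrt{k/(2n\ln(k^3/n))}$ throughout $n^{1/3}\ll k\ll n\ln n$, and its order is determined for all $n$ and $k$.
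\end{abstract}

\textbf{Index terms-} Missing mass, missing $g$-mass, sorted distribution, instance optimality, minimax risk, deconvolution, large alphabets.

\section{Introduction}
Let $X^n=(X_1,\ldots,X_n)$ be drawn \emph{iid} from a distribution $P=(p_x)$ on a countable alphabet $\cX$. Write $I(\cdot)$ for an indicator and $N_x=\sum_{i}I(X_i=x)$ for the count of the letter $x$. For $l=0,1,\ldots$, let
$$S_l\triangleq\{x:N_x=l\},\qquad P_l\triangleq[p_x:x\in S_l].$$
The random vector $P_0$ is the missing part of the distribution. To treat the whole distribution at the same time, we also allow the symbol $l=*$, with $S_*\triangleq\cX$ and $P_*\triangleq P$. In all cases, $a_{l,x}\triangleq\Pr(x\in S_l)$.

Most estimators of $P$ give the same probability to all the letters of $S_l$. Chandra and Thangaraj \cite{CT} asked whether the sample can tell us how far $P_l$ really is from a constant vector. They reconstructed $P_0$ and $P_1$ up to ordering in simulations, and posed the problem of finding the theoretical limits of such a reconstruction. That problem is the subject of this article.

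\subsection{Missing mass, missing $g$-mass and the sorted distance}
The sum of the entries of $P_0$ is the missing mass, and its classical estimator is due to Good and Turing \cite{Good}. The minimax squared error is of order $1/n$ \cite{RTS}, and the exact constant was found recently in \cite{YY}. The missing $g$-mass $\sum_{x\in S_0}g(p_x)$ was introduced in \cite{CT}, where its minimax rate was obtained for $g(p)=p^\alpha$ with $\alpha$ a positive integer.

Reconstructing $P_0$ amounts to estimating many missing $g$-masses at once. For nonnegative summable vectors $v,v'$, let $W(v,v')$ be their $\ell_1$ distance after padding with zeros and sorting in decreasing order. It is standard that
\begin{align}
W(v,v')&=\int_0^\infty\big|\#\{i:v_i>s\}-\#\{i:v'_i>s\}\big|\,ds\nonumber\\
&=\sup_g\Big|\sum_ig(v_i)-\sum_ig(v'_i)\Big|,\label{eq:W}
\end{align}
where $g$ ranges over the $1$-Lipschitz functions with $g(0)=0$. So, $W(\widehat P,P_0)$ is the largest error made by $\widehat P$ on any such missing $g$-mass. By the triangle inequality, it also bounds the error in estimating the $W$-distance from $P_0$ to the set of constant vectors.

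\subsection{Estimating a distribution up to ordering}
The case $l=*$ underlies the estimation of entropy and other symmetric properties, and has a long history \cite{OSVZ,VV11}. Valiant and Valiant showed that order $k/\ln k$ samples are necessary and sufficient on $k$ letters \cite{VV11}. They later showed that probabilities down to order $1/(n\ln n)$ can be recovered without a bound on $k$ \cite{VV16}.

The work closest to ours is that of Han, Jiao and Weissman \cite{HJW}. For $n\gtrsim k/\ln k$, they found that the minimax risk under $W$ is of order
\begin{equation}
\sqrt{\frac{k}{n\ln n}}+\widetilde\Theta\Big(\min\Big\{\sqrt{k/n},\,n^{-1/3}\Big\}\Big),\label{eq:HJW}
\end{equation}
where $\widetilde\Theta$ hides factors $n^{o(1)}$. Profile maximum likelihood attains the optimal rate at accuracies polynomially larger than $n^{-1/3}$ \cite{HS}. For scalar functionals, distribution-dependent bounds in which $n$ is replaced by $n\ln n$ appear in \cite{JHW,HO}.

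\subsection{Minimax and local minimax settings}
An estimator $\widehat P$ maps $X^n$, and possibly independent randomness, to a nonnegative summable vector. For a class $\mathcal P$ of distributions, let
$$R_l(\mathcal P)\triangleq\inf_{\widehat P}\ \sup_{Q\in\mathcal P}\ E_{X^n\sim Q}\big[W(\widehat P,Q_l)\big].$$
We write $R_l(n,k)$ when $\mathcal P$ consists of all distributions on $k\le\infty$ letters.

To describe the difficulty of one distribution $P$, we take $\mathcal P$ to be a neighbourhood of it. Let
$$\sigma_x\triangleq\min\{p_x,\sqrt{p_x/n}\},$$
which is the usual scale of the error of $N_x/n$. Let $\cN(P,\epsilon,r)$ be the set of distributions $Q$, with support contained in that of $P$, such that
\begin{equation}
\sum_x\big(|q_x-p_x|-\epsilon\sigma_x\big)_+\le\epsilon r.\label{eq:nbd}
\end{equation}
An estimator designed for this class knows every probability to within a fraction $\epsilon$ of its sampling error, apart from exceptions of total size $\epsilon r$. The number $r$ will be of the order of the risk, so the exceptions are small in comparison with the risk.

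\subsection{New results}
We give a formula for the local minimax risk, and an estimator that attains it without knowing $P$. In this formula, the gain over the empirical distribution is decided letter by letter, by the logarithm of the number of letters of nearly the same probability. The effective sample size $n\ln n$ and the transition at $k=n^{1/3}$ in \eqref{eq:HJW} are both consequences. The formula also gives exact constants, and it extends to $P_l$ by weighting each letter with $a_{l,x}$.

Section \ref{sec:results} states the results. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds, and Section \ref{sec:cor} derives the corollaries. Section \ref{sec:end} lists what remains open. Three technical lemmas are proved in the appendix.

\section{Summary of results}\label{sec:results}
We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a\asymp b$ if $a/b$ lies between two positive absolute constants.

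\subsection{Results for individual distributions}
Let $u_x\triangleq\sqrt{np_x}$ and $w_x\triangleq\min\{1,np_x\}$. Divide the letters into the bins
$$\cB_b\triangleq\{x:b\le u_x<b+1\},\qquad b=0,1,\ldots,$$
and let
$$\rho_b\triangleq\sum_{x\in\cB_b}w_x,\qquad L_x\triangleq\ln(e+\rho_b)\quad\text{for }x\in\cB_b.$$
For $b\ge1$, $\rho_b$ is the number of letters in the bin, while $\rho_0$ is the expected number of samples from $\cB_0$. Similar bin counts are used in \cite{HOprofile} to describe the entropy of the profile. The main term and the remainder in our bounds are
\begin{align}
\Phi_l(P)&\triangleq\frac{\pi}{2}\sum_x\frac{a_{l,x}\,p_x}{\sqrt{1+np_xL_x}},\label{eq:Phi}\\
\Psi_l(P)&\triangleq\sum_x\Big(\frac{a_{l,x}\,p_x}{1+np_xL_x}+\frac{\sigma_x}{L_x}\Big).\label{eq:Psi}
\end{align}
The argument $P$ is omitted when it is clear. We always have $\Psi_l\le\Psi_*\le2\Phi_*$. A letter contributes much less to $\Psi_*$ than to $\Phi_*$ when $L_x$ and $np_xL_x$ are both large.

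\begin{theorem}\label{thm:upper}
Fix $l\in\{*,0,1,\ldots\}$ and $\epsilon\in(0,1)$. There is a constant $C=C(l,\epsilon)$, and for every $n$ an estimator $\widehat P$, such that every distribution $P$ satisfies
$$E[W(\widehat P,P_l)]\le(1+\epsilon)\,\Phi_l(P)+C\,\Psi_l(P).$$
In particular, the error is at most a constant multiple of $\Phi_*(P)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $l\in\{*,0,1,\ldots\}$ and $\epsilon\in(0,1)$. There are $c,C>0$, depending only on $l$ and $\epsilon$, such that the following hold for all $n$ and $P$.
\begin{enumerate}
\item $R_l\big(\cN(P,\epsilon,\Phi_*)\big)\ge\Phi_l-\epsilon\Phi_*-C\Psi_*$.
\item Suppose that $\Phi_*\ge C/\sqrt n$, and that $a_{l,x}\ge1/2$ for all $x$ (which is automatic for $l=*$). Then $R_l\big(\cN(P,\epsilon,r)\big)\ge r$ for some $r\ge c\,\Phi_*$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:upper} and Part 2 of Theorem \ref{thm:lower} identify the error of learning $P$ up to ordering, within constant factors, for every $P$ above the parametric level $1/\sqrt n$. When the remainder is negligible, the constants match as well.

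\begin{corollary}\label{cor:local}
Fix $l$, and let $P$ depend on $n$ in such a way that $\Psi_*=o(\Phi_*)$ and $\Phi_*=O(\Phi_l)$. Then
$$\lim_{\eta\downarrow0}\ \limsup_{n\to\infty}\ \left|\frac{R_l\big(\cN(P,\eta,\Phi_*)\big)}{\Phi_l}-1\right|=0.$$
\end{corollary}

The form of \eqref{eq:Phi} has a simple explanation. On the scale $u=\sqrt{np}$, sampling acts much like Gaussian noise of variance $1/4$, which damps the frequency $t$ by $e^{-t^2/8}$. A group of $\rho$ similar letters therefore reveals the frequencies up to $T=2\sqrt{\ln\rho}$. The best $L^1$ approximation of a unit step by these frequencies has error $\pi/(2T)$. Multiplying by $dp/du=2u/n$ gives $\frac\pi2\sqrt{p/(n\ln\rho)}$ for each letter.

\subsection{Minimax results}
Maximizing \eqref{eq:Phi} gives the worst-case risks.

\begin{corollary}\label{cor:minimax}
\begin{enumerate}
\item (Whole distribution.) For all $n\ge1$ and $2\le k<\infty$,
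$$R_*(n,k)\asymp\min\left\{1,\sqrt{\frac{k}{n\ln(e+k^3/n)}}\right\}.$$
If $k^3/n\to\infty$ and $k=o(n\ln n)$, then
$$R_*(n,k)\sim\pi\sqrt{\frac{k}{2n\ln(k^3/n)}}.$$
\item (Missing part.) If $\liminf k/n>0$ and $k=o(n\ln n)$, then
$$R_0(n,k)\sim\frac\pi2\cdot\frac kn\cdot\frac{\sqrt\lambda\,e^{-\lambda}}{\sqrt{\ln n}},\qquad\lambda=\min\Big\{\frac12,\frac nk\Big\}.$$
If $\liminf k/(n\ln n)>0$, then $\liminf R_0(n,k)>0$.
\item (Letters seen $l$ times.) For a fixed $l\ge1$, with no restriction on the support size,
$$R_l(n,\infty)\sim\frac{\pi\gamma_l}{2\sqrt{\ln n}},\qquad\gamma_l=\frac1{l!}\Big(\frac{l-1/2}{e}\Big)^{l-1/2}.$$
\end{enumerate}
\end{corollary}

Parts 2 and 3 answer the question of \cite{CT} in the large alphabet regime. For example, the probabilities of the letters seen once can be recovered with worst-case error about $0.674/\sqrt{\ln n}$, and no better. Part 1 removes the undetermined factors in \eqref{eq:HJW}, and shows that the logarithmic gain builds up as $\ln(k^3/n)$.

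\noindent\emph{Remarks on the methods}: (1) The use of a pilot sample to divide the letters into groups is taken from local moment matching \cite{HJW}. Within a group, we replace moment matching by a deconvolution kernel, as in \cite{CH,DM}. The kernel comes from the classical best $L^1$ approximation of the sign function \cite{Vaaler}, which is the source of the constant $\pi/2$.

(2) Lower bounds through pairs of nearly equal Poisson mixtures are standard \cite{VV11,WY}, and complex analysis is used to construct such pairs in \cite{PW}. Our pair lives on two interleaved lattices in the variable $u$. One contour shift bounds its divergence uniformly in the location, which lets us perturb all the letters of an arbitrary $P$ at once.

\subsection{Elementary inequalities}
Let $\varphi_x$ and $\psi_x$ denote the contributions of $x$ to $\Phi_*$ and $\Psi_*$. Treating $u_x<1$ and $u_x\ge1$ separately, we get, for $x\in\cB_b$,
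\begin{equation}
\tfrac12(1+b)w_x\le n\sigma_x\le(1+b)w_x,\qquad\psi_x\le2\varphi_x\le4\sigma_x,\qquad\frac{\varphi_x}{\sqrt{L_x}}\le3\psi_x.\label{eq:elem}
\end{equation}
Since $\rho_0\le n$ and $b^2\rho_b\le n$, we have $\max\{1,u_x\}L_x=O(\sqrt n)$. Hence, for an absolute constant $c>0$,
\begin{equation}
\Psi_l\ge\sum_x\frac{\sigma_x}{L_x}\ge\frac{c}{\sqrt n}.\label{eq:floor}
\end{equation}
Finally, for an integer $l$, differentiation gives
\begin{equation}
\Big|\frac{d\,a_{l,x}}{d\ln p_x}\Big|=|l\,a_{l,x}-(l+1)a_{l+1,x}|\le l+1.\label{eq:alip}
\end{equation}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
Choose $\delta\in(0,1/100]$ with $(1+\delta)/\sqrt{1-10\delta}\le1+\epsilon$. In this section, $C$ denotes constants that depend only on $l$ and $\delta$. By \eqref{eq:floor}, errors of order $1/\sqrt n$ can be absorbed into $C\Psi_l$. The zero vector has error at most $1$, so we may assume that $n$ is large.

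For $y>0$, let
$$F_l(y)\triangleq\sum_{x\in S_l}I(u_x>y),\qquad\|f\|\triangleq\int_0^\infty|f(y)|\,2y\,dy.$$
It is enough to estimate $F_l$ in this norm. Given an estimate $\widehat F$, take an independent uniform variable $U$ on $[0,1)$, and set
$$\widetilde F=\lfloor\max\{\widehat F,0\}+U\rfloor,\qquad\hat p_i=\frac1n\big\|I(\widetilde F\ge i)\big\|,\quad i\ge1.$$
The $i$th largest entry of $P_l$ is $\frac1n\|I(F_l\ge i)\|$, so $nW(\widehat P,P_l)\le\|\widetilde F-F_l\|$. Since $E|\lfloor z+U\rfloor-m|=|z-m|$ for every integer $m$,
\begin{equation}
n\,E[W(\widehat P,P_l)]\le E\|\widehat F-F_l\|.\label{eq:round}
\end{equation}

Let $a(u)=e^{-u^2}u^{2l}/l!$ for an integer $l$, and $a(u)=1$ for $l=*$. Define
$$(\cA f)(y)\triangleq a(y)f(y)+\int_y^\infty a'(z)f(z)\,dz.$$
This operator sends $I(u>\cdot)$ to $a(u)I(u>\cdot)$, so $\cA F_*$ is the Poisson approximation of $E[F_l]$. We have
\begin{equation}
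|a(y)-a(0)|+y|a'(y)|+y^2|a''(y)|\le C\min\{1,y^2\}.\label{eq:asmooth}
\end{equation}
By Fubini's theorem, it follows that
\begin{equation}
\|\cA f\|\le C\int_0^\infty|f(y)|\,\big(a(0)+\min\{1,y^2\}\big)\,y\,dy\le C\|f\|.\label{eq:Abound}
\end{equation}

\subsection{Two lemmas}
The first lemma estimates a cosine of the square root of a Poisson mean, with a variance bound that is uniform in the mean. For an integer $N\ge0$, let
$$c_t(N)\triangleq\sum_{r=0}^N\frac{(-1)^rt^{2r}}{(2r)!}\,\frac{N!}{(N-r)!}.$$

\begin{lemma}\label{lem:cos}
Let $N$ be Poisson with mean $\mu$, and let $s=t^2/4$. Then
$$E[c_t(N)]=\cos(t\sqrt\mu),\qquad\Var(c_t(N))\le\min\{1,t^2\mu\}\,s(1+s)e^s.$$
\end{lemma}

The second lemma builds an approximate step function from these cosines.

\begin{lemma}\label{lem:kernel}
There is a bounded function $\hat K$ on $[0,1]$, depending only on $\delta$, such that
\begin{equation}
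k_T(u,y)\triangleq\frac2\pi\int_0^T\hat K(t/T)\,(1-\cos tu)\,\frac{\sin ty}{t}\,dt\label{eq:k}
\end{equation}
has the following properties for all $T\ge1$, $u\ge0$ and $y>0$.
\begin{enumerate}
\item $\big\|\cA\big(I(u>\cdot)-k_T(u,\cdot)\big)\big\|\le a(u)\Gamma(u,T)+C\min\{1,u^2\}/T^2$, where
$$\Gamma(u,T)\triangleq\frac{(1+\delta)\pi u^2}{\sqrt{1+u^2T^2}}+\frac{Cu^2}{1+u^2T^2}.$$
\item $|I(u>y)-k_T(u,y)|\le C(1+|u-y|)^{-4}+C(1+Ty)^{-4}$.
\item If $u\le1$ and $y\ge2$, then $|k_T(u,y)|\le Cu^2T^{-2}y^{-4}$.
\end{enumerate}
\end{lemma}
Both lemmas are proved in the appendix.

\subsection{The estimator}
Let $\beta=1-2\delta$. Draw independent Poisson variables $n',n''$ with means $\delta n$ and $\beta n$. If $n'+n''>n$, output the zero vector. This event has exponentially small probability, so we may analyse the estimator as if an infinite sample were available.

Let $N'_x$ be the counts in the first $n'$ samples, called the pilot, and let $N''_x$ be the counts in the next $n''$. All these counts are independent and Poisson, with means $\delta u_x^2$ and $\beta u_x^2$. Assign $x$ to the group $G_j$ with index
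$$j=j(x)\triangleq\big\lfloor\sqrt{N'_x/\delta}\big\rfloor.$$
Thus $G_0$ consists of the letters missing from the pilot. Let $\kappa_j=|G_j|$ for $j\ge1$, and let $\kappa_0=\#\{x:N'_x=1\}$. The bandwidth and window of the group $j$ are
$$T_j=2\sqrt{\beta(1-6\delta)\ln(e+\kappa_j)}\ge1,\qquad Y_j=2(e+\kappa_j)^\delta.$$
Let $\hat k_T(N,y)$ be \eqref{eq:k} with $c_{t/\sqrt\beta}(N)$ in place of $\cos tu$. By Lemma \ref{lem:cos}, $E[\hat k_T(N''_x,y)]=k_T(u_x,y)$. Define
$$\widehat F^{(j)}(y)=\begin{cases}\sum_{x\in G_j}\hat k_{T_j}(N''_x,y),&|y-j|\le Y_j,\\ \kappa_j\,I(j>y),&|y-j|>Y_j,\end{cases}\qquad\widehat F=\cA\sum_{j\ge0}\widehat F^{(j)}.$$
Since $\hat k_T(0,y)=0$, only observed letters enter these sums.

\subsection{The error given the pilot}
Let $D_x=|u_x-j(x)|$, and set
$$\omega_x=\begin{cases}u_x^2,&\text{if }j(x)=0\text{ and }u_x\le1,\\(1+u_x)(1+D_x)^4,&\text{otherwise.}\end{cases}$$
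For a Poisson variable $N$ with mean $\mu$, each moment of $|\sqrt N-\sqrt\mu|$ is bounded uniformly in $\mu$, and each moment of $N$ is $O(\mu)$ for $\mu\le1$. Therefore,
\begin{equation}
E[\omega_x(1+D_x)]\le Cn\sigma_x.\label{eq:omega}
\end{equation}

Fix the pilot and a nonempty group $G_j$, and write $T=T_j$, $Y=Y_j$. The error of the group splits into smoothing, truncation and noise:
$$\sum_{x\in G_j}I(u_x>y)-\widehat F^{(j)}(y)=\sum_{x\in G_j}\big(I(u_x>y)-k_T(u_x,y)\big)+\sum_{x\in G_j}r_x(y)+\xi_j(y),$$
where
\begin{align*}
r_x(y)&=I(|y-j|>Y)\,\big(k_T(u_x,y)-I(j>y)\big),\\
\xi_j(y)&=I(|y-j|\le Y)\sum_{x\in G_j}\big(k_T(u_x,y)-\hat k_T(N''_x,y)\big).
\end{align*}
The smoothing term is covered by Part 1 of Lemma \ref{lem:kernel}.

\emph{Truncation.} When $|y-j|>Y$, we have $y\le(1+j)(1+|y-j|)^2/Y$. The indicators $I(u_x>y)$ and $I(j>y)$ differ only between $u_x$ and $j$. So, Part 2 of Lemma \ref{lem:kernel} gives
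$$\|r_x\|\le\frac{C(1+j)(1+D_x)^3}{Y}+\frac C{T^2}.$$
Here, $T^2\le CY$ and $1+j\le(1+u_x)(1+D_x)$. If $j=0$ and $u_x\le1$, we use Part 3 instead. In all cases,
\begin{equation}
\|r_x\|\le C\omega_x/T^2.\label{eq:trunc}
\end{equation}

\emph{Noise.} Let $w(G_j)=\sum_{x\in G_j}w_x$. By Lemma \ref{lem:cos} and independence, the standard deviation of $\sum_{x\in G_j}(1-c_{t/\sqrt\beta}(N''_x))$ is at most $C\sqrt{w(G_j)}\,t(1+t^2)e^{t^2/(8\beta)}$. Integrating over $t$ and then over the window, we get
\begin{align}
E\big[\|\xi_j\|\,\big|\,\text{pilot}\big]&\le C(1+j)Y^2T^3e^{T^2/(8\beta)}\sqrt{w(G_j)}\nonumber\\
&\overset{(a)}{\le}\frac{C(1+j)}{T^2}\sqrt{(e+\kappa_j)\,w(G_j)},\label{eq:noise}
\end{align}
where $(a)$ uses $Y^2e^{T^2/(8\beta)}=4(e+\kappa_j)^{1/2-\delta}$. For $j\ge1$, we have $w(G_j)\le\kappa_j$, so \eqref{eq:noise} is at most $C\sum_{x\in G_j}\omega_x/T^2$. For $j=0$, it is at most
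$$C+\frac{C\kappa_0}{T_0^2}+C\sum_{x\in G_0}\frac{\omega_x}{T_0^2}.$$
The letters counted by $\kappa_0$ all lie in one group $G_i$ with $i\ge1$. Since $\kappa/\ln(e+\kappa)$ increases with $\kappa$, we have $\kappa_0/T_0^2\le\sum_{x\in G_i}\omega_x/T_i^2$.

Applying $\cA$, using \eqref{eq:Abound} for the last two terms, and summing over the groups, we obtain
\begin{equation}
E\|\widehat F-\cA F_*\|\le C+E\sum_x\Big(a(u_x)\,\Gamma(u_x,T_{j(x)})+\frac{C\omega_x}{T_{j(x)}^2}\Big).\label{eq:cond}
\end{equation}

\subsection{Averaging over the pilot}
Call a letter $x\in\cB_b$ \emph{good} if $e+\kappa_{j(x)}\ge(e+\rho_b)^{1-2\delta}$, and \emph{bad} otherwise. A good letter has $T_{j(x)}^2\ge4(1-10\delta)L_x$. Using $(1+z)^{-1/2}\le(4+z)^{-1/2}+2/(1+z)$ and the choice of $\delta$, we get
$$\Gamma(u_x,T_{j(x)})\le(1+\epsilon)n\varphi_x+\frac{Cu_x^2}{1+u_x^2L_x}.$$
For a fixed $l$, binomial and Poisson probabilities satisfy
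\begin{equation}
|a_{l,x}-a(u_x)|\le C/n\label{eq:binpoi}
\end{equation}
uniformly in $p_x$. This follows from $0\le e^{-mp}-(1-p)^m\le mp^2e^{-(m-1)p}$ with $m=n-l$. By \eqref{eq:omega}, \eqref{eq:binpoi} and $\sum_xu_x^2=n$, the good letters contribute at most $(1+\epsilon)n\Phi_l+Cn\Psi_l$ to \eqref{eq:cond}.

A bad letter contributes at most $C\omega_x$, because $\Gamma(u,T)\le C\min\{u,u^2\}$. By \eqref{eq:elem}, the next lemma bounds the total contribution of the bad letters by $Cn\Psi_l$.

\begin{lemma}
For every $b$, $\ E\sum_{x\in\cB_b}\omega_xI(x\text{ is bad})\le C(1+b)\rho_b/\ln(e+\rho_b)$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_b$. By \eqref{eq:omega}, we may assume that $\rho$ exceeds a constant depending on $\delta$. Let $R=\rho^{\delta/10}$. We show that each of three kinds of bad letters in $\cB_b$ contributes at most $C(1+b)\rho/R$.

For the letters with $D_x>R$, this follows from \eqref{eq:omega}.

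The bad letters with $D_x\le R$ and $j(x)\ge1$ lie in at most $2R+2$ groups, each of size at most $(e+\rho)^{1-2\delta}$. Each has $\omega_x\le C(1+b)R^4$. Their total is at most $C(1+b)R^5\rho^{1-2\delta}$.

The letters with $D_x\le R$ and $j(x)=0$ have $\omega_x\le C(1+b)R^4w_x$. Note that
$$E\sum_{x\in G_0}w_x\le\sum_xu_x^2e^{-\delta u_x^2}=E[\kappa_0]/\delta.$$
If $E[\kappa_0]\le\rho^{1-\delta}$, their expected total is at most $C(1+b)R^4\rho^{1-\delta}$. Otherwise, they can be bad only if $\kappa_0<E[\kappa_0]/2$. Since $\kappa_0$ is a sum of independent indicators, Chebyshev's inequality bounds the probability of this event by $4\rho^{\delta-1}$. The expected total is then at most $C(1+b)R^4\rho^\delta$.
\end{proof}

\subsection{Fluctuation of the target}
It remains to compare $\cA F_*$ with $F_l$. They are equal for $l=*$. For an integer $l$, \eqref{eq:binpoi} gives $\|\cA F_*-E[F_l]\|\le C$. Write $F_l-E[F_l]=\sum_bf_b$, where
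$$f_b(y)=\sum_{x\in\cB_b}\big(I(N_x=l)-a_{l,x}\big)I(u_x>y).$$
The indicator $I(N_x=l)$ is the difference of the monotone indicators $I(N_x\le l)$ and $I(N_x\le l-1)$. Each has variance at most
$$\min\{\Pr(N_x\ge1),\Pr(N_x\le l)\}\le\min\{u_x^2,2^le^{-u_x^2/2}\}.$$
The counts are negatively associated \cite{DR}, so $\Var(f_b(y))\le C\rho_be^{-b^2/2}$. Since $f_b$ vanishes for $y\ge b+1$,
$$E\|F_l-E[F_l]\|\le C\sum_b(b+1)^2e^{-b^2/4}\sqrt{\rho_b}\le C+C\sum_b\frac{\rho_b}{\ln(e+\rho_b)}\le Cn\Psi_l.$$
Together with \eqref{eq:round} and the bounds on \eqref{eq:cond}, this proves Theorem \ref{thm:upper}.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}
Both parts follow from one statement. For $A\ge4$, define
$$\tilde\varphi_x\triangleq\frac{\pi u_x}{n\max\big\{2\sqrt{L_x},\ A/\min\{1,u_x\}\big\}},\qquad r\triangleq\sum_x\tilde\varphi_x,$$
with $\tilde\varphi_x=0$ if $p_x=0$. Since $\tilde\varphi_x\le\pi p_x/A$, we have $r\le1$.

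\begin{proposition}\label{prop}
For every $l$ and $\epsilon\in(0,1)$, there is an $A\ge4$ such that, whenever $r\ge A/\sqrt n$,
$$R_l\big(\cN(P,\epsilon,r)\big)\ge\sum_xa_{l,x}\tilde\varphi_x-\epsilon r.$$
\end{proposition}

To deduce the theorem, note that $(2/A)\varphi_x\le\tilde\varphi_x\le2\varphi_x$. If the maximum in $\tilde\varphi_x$ is attained by $2\sqrt{L_x}$, then $\tilde\varphi_x\ge\varphi_x$. Otherwise, $w_xL_x\le A^2/4$, and $\varphi_x\le C\psi_x$ with $C$ depending on $A$. So, $\sum_xa_{l,x}\tilde\varphi_x\ge\Phi_l-C\Psi_*$.

If $r\ge A/\sqrt n$, Part 1 follows from the proposition with $\epsilon/2$ in place of $\epsilon$. If $r<A/\sqrt n$, then $\Phi_*\le C\Psi_*$ by \eqref{eq:floor}, and Part 1 is trivial. For Part 2, the proposition with $\epsilon/4$ gives risk at least $r/4$ on $\cN(P,\epsilon/4,r)\subseteq\cN(P,\epsilon,r/4)$, and $r/4\ge\Phi_*/(2A)$.

We now prove the proposition. Let $\delta\le1/100$ be the reciprocal of an integer. Constants implied by $O(\cdot)$ depend only on $l$, and constants $C$ may also depend on $\delta$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $A\to\infty$ with $\delta$ and $l$ fixed, uniformly in everything else.

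\subsection{Two priors for one letter}
Let $\Omega(z)$ be the probability density proportional to $z^{-6}\sin^6(\delta z/6)$. Its Fourier transform vanishes outside $[-\delta,\delta]$. For $\tau\in\{0,1\}$, let $Z_\tau$ take the value $z\in\pi\tau+2\pi\mathbb Z$ with probability $2\pi\Omega(z)$. By Poisson summation, these probabilities add up to $1$. Let $U$ have density proportional to $(1+z^2)^{-3}$. The variables $Z_0,Z_1,U$ are symmetric and have finite fourth moments.

Given $y>0$ and $T\ge1$, put $\beta=1+\delta$ and $v=T^2/(4\beta)$. Let $\Pi_\tau(y,T)$ be the law of
$$\Lambda=\begin{cases}(y+Z_\tau/T)^2,&\text{with probability }1-e^{-\delta v},\\ \Lambda^\circ\triangleq(y+vU/T)^2+v^2/T^2,&\text{with probability }e^{-\delta v}.\end{cases}$$

\begin{lemma}\label{lem:chi}
Let $\nu_\tau$ be the law of a Poisson variable with random mean $\beta\Lambda$, where $\Lambda$ has law $\Pi_\tau(y,T)$. Then, for all $y>0$ and $T\ge1$,
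$$\chi^2(\nu_0\|\nu_1)\le Ce^{-(1-4\delta)T^2/4}.$$
\end{lemma}
\begin{proof}
Write $\poi(\mu,i)=e^{-\mu}\mu^i/i!$ and $\zeta_\tau(i)=E[\poi(\beta(y+Z_\tau/T)^2,i)]$. By Poisson summation,
$$\zeta_0(i)-\zeta_1(i)=2\sum_{m\text{ odd}}\int_{\mathbb R}\Omega(z)\,\poi\big(\beta(y+z/T)^2,i\big)\,e^{\mathrm imz}\,dz.$$
The integrand is entire and has Gaussian decay in every horizontal strip. Move the path to the line with imaginary part $v\,\mathrm{sgn}(m)$. There, the last factor has modulus $e^{-|m|v}$. For real $z$, the other two factors satisfy
\begin{align*}
|\Omega(z\pm\mathrm iv)|&\le Ce^{\delta v}(z^2+v^2)^{-3},\\
\big|\poi\big(\beta(y+(z\pm\mathrm iv)/T)^2,i\big)\big|&=e^{2\beta v^2/T^2}\,\poi\big(\beta\big[(y+z/T)^2+v^2/T^2\big],i\big).
\end{align*}
Since $2\beta v^2/T^2=v/2$ and $v\ge1/8$, we get
$$|\zeta_0(i)-\zeta_1(i)|\le Ce^{-(1/2-\delta)v}\zeta^\circ(i),\qquad\zeta^\circ(i)\triangleq E[\poi(\beta\Lambda^\circ,i)].$$
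Now, $|\nu_0(i)-\nu_1(i)|\le|\zeta_0(i)-\zeta_1(i)|$ and $\nu_1(i)\ge e^{-\delta v}\zeta^\circ(i)$. So, the divergence is at most $Ce^{-(1-3\delta)v}$. Finally, $(1-3\delta)/\beta\ge1-4\delta$.
\end{proof}

Suppose that $T\ge A/\min\{1,y\}$, and let $h=2\pi y/T$. Call a draw from $\Pi_\tau(y,T)$ \emph{typical} if it uses the first branch with $|Z_\tau|\le\sqrt A$. On the first branch, $|\Lambda-y^2|\le h(|Z_\tau|+Z_\tau^2)$, and the mean of $\Lambda-y^2$ is $E[Z_\tau^2]/T^2\le Ch/A$. On the second, $|\Lambda-y^2|\le hT^4(1+U^2)$. Therefore, for both values of $\tau$,
\begin{equation}
\begin{aligned}
\Pr(\text{atypical})&=o(1),&E\big[|\Lambda-y^2|\,I(\text{atypical})\big]&=o(1)\,h,\\
|E[\Lambda]-y^2|&=o(1)\,h,\qquad&E\big[(\Lambda-y^2)^2\big]&\le Ch^2.
\end{aligned}\label{eq:moments}
\end{equation}

\subsection{A prior near $P$}
Choose a finite set $\cX_0$ in the support of $P$ with $\sum_{x\in\cX_0}\tilde\varphi_x\ge(1-\delta)r$. We first move its letters to well separated sites.

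Let $s(u)=\ln u$ for $u\le1$, and $s(u)=u-1$ for $u\ge1$. For $i\in\mathbb Z$, the $i$th cell is the set of $u$ with $i\delta\le s(u)<(i+1)\delta$. The letters of one cell all belong to one bin. Give this cell the two \emph{sites} $y$ with $s(y)=(i-\frac13)\delta$ and $s(y)=(i+\frac43)\delta$. Any two sites, of the same cell or of different cells, are at least $\delta/3$ apart in the coordinate $s$.

Assign each $x\in\cX_0$ to a site $y_x$ of its cell. Since $d(u^2)/ds=2\min\{u,u^2\}$, either choice gives
\begin{equation}
|y_x^2-u_x^2|\le3\delta n\sigma_x\le\sqrt n.\label{eq:move}
\end{equation}
One choice increases $u_x$ and the other decreases it. Choosing each sign opposite to that of the running sum, we can ensure that $|\sum_{x\in\cX_0}(y_x^2-u_x^2)|\le\sqrt n$.

For an occupied site $y$, let $m_y$ be its number of letters and $L$ their common value of $L_x$. Set
$$T_y=\max\Big\{2\sqrt{\frac{L}{1-5\delta}},\ \frac{A}{\min\{1,y\}}\Big\},\qquad h_y=\frac{2\pi y}{T_y}.$$
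Then
\begin{equation}
h_{y_x}=2(1+O(\delta))\,n\tilde\varphi_x,\qquad m_y\le\frac{2e^L}{\min\{1,y^2\}}\le T_y^2\,e^{(1-5\delta)T_y^2/4}.\label{eq:site}
\end{equation}

Draw independent fair bits $\tau_y$, one for each occupied site. Given the bits, draw $\Lambda_x$ from $\Pi_{\tau_y}(y,T_y)$, independently for each letter $x$ at each site $y$. For $x\notin\cX_0$, put $\Lambda_x=u_x^2$. Let $\Sigma=\sum_x\Lambda_x$. By \eqref{eq:moments}, the variance of $\Sigma$ given the bits is at most $C\sum_xy_x^2/A^2=o(1)\,n$. Since $nr\ge A\sqrt n$, we get
\begin{equation}
E|\Sigma-n|\le\sqrt n+o(1)\,nr+o(1)\sqrt n=o(1)\,nr.\label{eq:sum}
\end{equation}
By \eqref{eq:moments}, \eqref{eq:sum} and Markov's inequality, the event
$$\cG=\Big\{|\Sigma-n|+\sum_{x\in\cX_0\text{ atypical}}|\Lambda_x-y_x^2|\le\delta nr/2\Big\}$$
has probability $1-o(1)$. On $\cG$, define the distribution $Q$ by $q_x=\Lambda_x/\Sigma$. Note that $\sum_x|nq_x-\Lambda_x|=|\Sigma-n|$. For large $A$, a typical letter has $|\Lambda_x-y_x^2|\le3y_x\min\{1,y_x\}/\sqrt A\le\delta n\sigma_x$. With \eqref{eq:move}, this shows that, on $\cG$,
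\begin{equation}
Q\in\cN(P,4\delta,r),\qquad q_x=(1+O(\delta))\,p_x\ \text{ for typical }x.\label{eq:inside}
\end{equation}

Next, draw independent Poisson counts $\widetilde N_x$ with means $\beta\Lambda_x$. If their total $\widetilde N$ is at least $n$, arrange the corresponding letters in a uniformly random order and keep the first $n$ as $X^n$. Otherwise, let $X^n$ be a fixed sequence. Let $\cG'=\cG\cap\{\widetilde N\ge n\}$. On $\cG$, we have $\beta\Sigma\ge(1+\delta/3)n$. Since $n\ge A^2$, it follows that $\Pr(\cG')=1-o(1)$.

Given $(\Lambda_x)$ and $\widetilde N$, the sequence $X^n$ is \emph{iid} from $Q$ on $\cG'$. So, the worst-case risk of an estimator $\widehat P$ over $\cN(P,4\delta,r)$ is at least
\begin{equation}
E\big[W(\widehat P,Q_l)\,I(\cG')\big].\label{eq:bayes}
\end{equation}
Also, by \eqref{eq:alip} and \eqref{eq:inside}, every $x\in\cX_0$ satisfies
\begin{equation}
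\Pr(x\in S_l)\ge a_{l,x}-O(\delta)-o(1),\label{eq:seen}
\end{equation}
where $a_{l,x}$ still refers to $P$.

\subsection{Reduction to estimating the bits}
The intervals $\mathcal I_y=\{u^2:u>0,\ |s(u)-s(y)|<\delta/6\}$ are disjoint. Let $f_y(\lambda)$ be the distance from $\lambda$ to the set
$$(\mathbb R\setminus\mathcal I_y)\ \cup\ \{(y+z/T_y)^2:z\in2\pi\mathbb Z,\ y+z/T_y>0\}.$$
For every choice of signs, $\sum_y\pm f_y$ is $1$-Lipschitz, and it vanishes at $0$ and at the square of every site.

Let $A$ be large, and let $x$ be a typical letter at the site $y$. Then $\Lambda_x$ and its neighbouring lattice points lie in $\mathcal I_y$. So, $f_y(\Lambda_x)=\tau_yh_y(1+o(1))$, and $f_{y'}(\Lambda_x)=0$ for $y'\ne y$. For any letter at $y$, we have $\sum_{y'}f_{y'}(\Lambda_x)\le|\Lambda_x-y^2|$. By \eqref{eq:moments} and \eqref{eq:sum}, the quantity
$$\Delta\triangleq|\Sigma-n|+\sum_{x\in\cX_0}\sum_y\big|f_y(\Lambda_x)-\tau_yh_yI(y=y_x)\big|$$
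has expectation $o(1)\,nr$.

Define
\begin{align*}
V_y&=h_y\,\#\{x\in\cX_0\cap S_l:y_x=y\},\\
\widehat V_y&=\sum_if_y(n\hat p_i)-\sum_{x\in S_l\setminus\cX_0}f_y(u_x^2),\quad\text{clipped to }[0,V_y].
\end{align*}
Both are functions of the counts $(\widetilde N_x)$ and of independent randomness. Applying \eqref{eq:W} to $\sum_y\pm f_y$, we have, on $\cG'$,
\begin{equation}
nW(\widehat P,Q_l)\ge\sum_y|\widehat V_y-\tau_yV_y|-\Delta.\label{eq:assouad}
\end{equation}
The sum on the right never exceeds $\sum_ym_yh_y=O(nr)$.

Let $\theta_y$ be the conditional probability of $\tau_y=1$ given all the counts. By independence, it depends only on the $m_y$ counts at $y$. Lemma \ref{lem:chi} and \eqref{eq:site} give
$$m_y\,\chi^2(\nu_0\|\nu_1)\le CT_y^2e^{-\delta T_y^2/4}=o(1),$$
because $T_y\ge A$. So, the total variation distance between $\nu_0^{m_y}$ and $\nu_1^{m_y}$, which equals $2E|\theta_y-\frac12|$, is $o(1)$. Hence,
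$$E|\widehat V_y-\tau_yV_y|\ge E\big[V_y\min\{\theta_y,1-\theta_y\}\big]\ge\tfrac12E[V_y]-o(1)\,m_yh_y.$$
Combining this with \eqref{eq:site}, \eqref{eq:seen} and \eqref{eq:assouad}, we see that \eqref{eq:bayes} is at least
$$\sum_xa_{l,x}\tilde\varphi_x-\big(O(\delta)+o(1)\big)\,r.$$
Choosing first $\delta\le\epsilon/4$ small and then $A$ large proves Proposition \ref{prop}, and with it Theorem \ref{thm:lower}.

\section{Proof of Corollaries}\label{sec:cor}
\subsection{Proof of Corollary \ref{cor:local}}
The lower bound is Part 1 of Theorem \ref{thm:lower}. For the upper bound, we need $\Phi_l$ and $\Psi_*$ to be stable over the neighbourhood. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:stable}
Let $\eta\le1/16$, $Q\in\cN(P,\eta,\Phi_*(P))$ and $\Delta=\sqrt\eta\,\Phi_*(P)+\Psi_*(P)$. Then
$$\Phi_l(Q)\le\Phi_l(P)+C\Delta,\qquad\Psi_*(Q)\le C\Delta,$$
where $C$ depends only on $l$.
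\end{lemma}

By Lemma \ref{lem:stable}, the estimator of Theorem \ref{thm:upper} has risk at most $(1+\epsilon)\Phi_l(P)+C(l,\epsilon)\Delta$ over the neighbourhood. Let $n\to\infty$, then $\eta\to0$, and then $\epsilon\to0$.

\subsection{Proof of Corollary \ref{cor:minimax}}
For $m\ge1$, call a letter \emph{isolated} if its bin has $\rho_b<m$. Let $B=\lceil(n/m)^{1/3}\rceil$. The isolated letters with $u_x<B$ have $\sum\sigma_x\le mB^2/n$, and every letter with $u_x\ge B$ has $\sigma_x\le p_x/B$. Also, $\sum_x\sigma_x\le1$. By \eqref{eq:elem}, the isolated letters therefore contribute $O((m/n)^{1/3})$ to $\Phi_l$ and $\Psi_l$. All other letters have $L_x\ge\ln(e+m)$.

\subsubsection{Whole distribution}
Let $M=\sqrt{k^3/n}$, so that $(M/n)^{1/3}=\sqrt{k/n}$. Suppose that $M\ge1$, and take $m=M^{1-\epsilon}$. Since $\sum_x\sqrt{p_x}\le\sqrt k$, every $P$ on $k$ letters satisfies
\begin{align}
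\Phi_*&\le\sqrt{\frac kn}\Big(\frac{\pi}{2\sqrt{\ln(e+m)}}+O(M^{-\epsilon/3})\Big),\label{eq:Phimax}\\
\Psi_*&\le\frac{k}{n\ln(e+m)}+\sqrt{\frac kn}\Big(\frac1{\ln(e+m)}+O(M^{-\epsilon/3})\Big).\label{eq:Psimax}
\end{align}
For $M<1$, we use $\Phi_*\le\frac\pi2\sqrt{k/n}$. Theorem \ref{thm:upper} and $R_*\le1$ now give the upper bound on the order. If $M\to\infty$ and $k=o(n\ln n)$, then $k/(n\ln M)\to0$, so \eqref{eq:Psimax} is $o(\sqrt{k/(n\ln M)})$. As $\epsilon$ is arbitrary, $R_*(n,k)\le(\frac\pi2+o(1))\sqrt{k/(n\ln M)}$, which is the stated value.

For the lower bounds, fix $\delta\in(0,1]$, and let $p_x$ be proportional to $(1+\delta x/k)^2$ for $x=1,\ldots,k$. Consecutive values of $u_x$ differ by at least $\delta/(2M)$, and $p_x\le(1+\delta)^2/k$. So,
$$\Phi_*\ge\frac\pi2\Big(1+(1+\delta)^2\,\frac nk\,\ln\big(e+1+2M/\delta\big)\Big)^{-1/2}.$$
Part 1 of Theorem \ref{thm:lower} and \eqref{eq:Psimax} give the exact asymptotics, on letting $\delta,\epsilon\to0$. With $\delta=1$, Part 2 gives the order whenever $\Phi_*\ge C/\sqrt n$. In the remaining case, the claimed order is $O(1/\sqrt n)$. It then follows from the two-point bound for $(\frac34,\frac14)$ and $(\frac34+\frac1{8\sqrt n},\frac14-\frac1{8\sqrt n})$.

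\subsubsection{Missing part}
In the first range, $\ln M\sim\ln n$, and the claimed risk is of order $\sqrt{k/(n\ln n)}$. By \eqref{eq:Phimax} and \eqref{eq:Psimax}, $\Phi_*$ is at most of this order and $\Psi_*$ is of smaller order, uniformly in $P$. The function $\sqrt te^{-t}$ is concave on $[0,1/2]$ and is largest at $1/2$. Jensen's inequality gives
$$\sum_xa_{0,x}u_x\le\sum_xu_xe^{-u_x^2}\le k\sqrt\lambda\,e^{-\lambda}.$$
Discarding the isolated letters as before, we get the upper bound from Theorem \ref{thm:upper}.

For the lower bound, give probability $\lambda/n$ to $k-1$ letters and the remaining mass to the last one. Then
$$\Phi_0\ge\frac\pi2\cdot\frac{(k-1)(1-\lambda/n)^n\,\lambda/n}{\sqrt{1+\lambda\ln(e+n)}}.$$
Since $\lambda\ln n\to\infty$, Part 1 of Theorem \ref{thm:lower} gives the result.

If $\liminf k/(n\ln n)>0$, the uniform distribution has $a_{0,x}\to1$ and $\liminf\Phi_*>0$. So, Part 2 of Theorem \ref{thm:lower} applies.

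\subsubsection{Letters seen $l$ times}
Take $m=n^{1-\epsilon}$. For $l\ge1$, we have $a_{l,x}\le np_x$, so $\Psi_l=O(1/\ln n)$ uniformly in $P$. Since $\gamma_l=\max_tt^{l-1/2}e^{-t}/l!$ and $a_{l,x}\le u_x^{2l}e^{-(1-l/n)u_x^2}/l!$, we have $a_{l,x}\le(\gamma_l+o(1))u_x$ uniformly. Therefore,
$$\Phi_l\le\frac{\pi(\gamma_l+o(1))}{2\sqrt{(1-\epsilon)\ln n}},$$
and Theorem \ref{thm:upper} gives the upper bound. The uniform distribution on $\lfloor n/(l-1/2)\rfloor$ letters has $\Phi_l\sim\pi\gamma_l/(2\sqrt{\ln n})$, $\Phi_*=O(1/\sqrt{\ln n})$ and $\Psi_*=O(1/\ln n)$. Part 1 of Theorem \ref{thm:lower} completes the proof.

\section{Conclusion and Future Directions}\label{sec:end}
One formula describes how well a sample determines the missing part of a distribution, its sparsely observed parts, and the whole distribution, up to ordering. In it, the sample size available to a letter is multiplied by the logarithm of the number of letters that resemble it.

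Some questions remain. When $\Psi_*$ is comparable to $\Phi_*$, as in the worst case for $k\asymp n^{1/3}$ or $k\asymp n\ln n$, we obtain the order of the risk for the whole distribution but not its constant. For an integer $l$, our two bounds need not match when $\Phi_l=o(\Phi_*)$, which includes light-tailed distributions with a very small missing part. Finally, the distance $W$ covers Lipschitz functions $g$. It would be useful to have a similar formula for a distance that also controls the missing Shannon entropy.

\appendix
\subsection{Proof of Lemma \ref{lem:cos}}
We may assume that $t,\mu>0$. The mean $f(\mu)=\cos(t\sqrt\mu)$ follows from $E[N(N-1)\cdots(N-r+1)]=\mu^r$. Since $|c_t(N)|\le\cosh(t\sqrt N)$, the variance is finite. Parseval's identity for the Charlier polynomials gives
$$\Var(c_t(N))=\sum_{r\ge1}\frac{\mu^rf^{(r)}(\mu)^2}{r!}.$$
Let $z=t\sqrt\mu$, so that $\frac{d}{d\mu}=\frac{t^2}{2z}\frac d{dz}$. The spherical Bessel functions satisfy \cite[Ch. 10]{NIST}
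$$\mathsf j_m(z)=z^m\Big(-\frac1z\frac d{dz}\Big)^m\frac{\sin z}{z}=\frac{(-\mathrm i)^m}2\int_{-1}^1e^{\mathrm iz\theta}\,\mathsf P_m(\theta)\,d\theta,$$
where $\mathsf P_m$ is the Legendre polynomial. The first formula gives $\mu^rf^{(r)}(\mu)^2=s^r\big(z\,\mathsf j_{r-1}(z)\big)^2$.

On $[-1,1]$, we have $|\mathsf P_m|\le1$, and $\mathsf P_m$ has total variation at most $2m$. So, the second formula gives $|\mathsf j_m(z)|\le1$ and, after integration by parts, $|z\,\mathsf j_m(z)|\le m+1$. Therefore,
$$\Var(c_t(N))\le\min\{1,z^2\}\sum_{r\ge1}\frac{r^2s^r}{r!}=\min\{1,z^2\}\,s(1+s)e^s.$$

\subsection{Proof of Lemma \ref{lem:kernel}}
\subsubsection{Construction}
There is a real odd entire function $G$ of exponential type $1$ with $\int_{\mathbb R}|G-\mathrm{sgn}|=\pi$ \cite{Vaaler}. We modify it so that it converges rapidly at infinity.

Fix a real even Schwartz function $\chi$ with integral $1$, with $\chi(0)\ne0$, and with Fourier transform supported in $[-1,1]$. Let $H_1(z)=\int_{-\infty}^z\chi$. The function $D=(1+G)/2-H_1$ is odd, integrable and of type at most $1$. By the Paley--Wiener theorem, its Fourier transform is supported in $[-1,1]$, and all its derivatives are bounded. As $\eta\downarrow0$, the Schwartz function $D_\eta(z)=D(z)\chi(\eta z)/\chi(0)$ tends to $D$ in $L^1$. For a small $\eta$, define
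$$H(z)=(H_1+D_\eta)\Big(\frac z{1+\eta}\Big),\qquad K=H',\qquad J(z)=I(z>0)-H(z).$$
Then $K$ is an even Schwartz function with integral $1$, and $\hat K(t)=\int K(z)\cos(tz)\,dz$ vanishes for $|t|\ge1$. The function $J$ is odd away from $0$, it decays faster than any power, and
$$\int_{\mathbb R}|J|\le(1+\delta)\pi/2.$$
By Fourier inversion, $H(z)=\frac12+\frac1\pi\int_0^1\hat K(t)\sin(tz)\,dt/t$. Substituting in \eqref{eq:k}, we get
\begin{align}
k_T(u,y)&=H(T(u-y))+H(-T(u+y))-2H(-Ty),\label{eq:second}\\
d(y)\triangleq I(u>y)-k_T(u,y)&=J(T(u-y))+J(-T(u+y))-2J(-Ty).\label{eq:d}
\end{align}
Part 2 follows from \eqref{eq:d}. Since \eqref{eq:second} is a second difference,
\begin{equation}
|k_T(u,y)|\le u^2T^2\sup_{|z|\le u}|K'(T(z-y))|,\label{eq:taylor}
\end{equation}
which gives Part 3. For Part 1, write $w=\min\{1,u^2\}$, and note that $a(0)\le a(u)+Cw$ by \eqref{eq:asmooth}.

\subsubsection{Part 1 for $uT\le1$}
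By \eqref{eq:taylor}, $|d(y)|\le I(y<u)+Cu^2T^2(1+Ty)^{-5}$. So, \eqref{eq:Abound} gives
$$\|\cA d\|\le Ca(0)u^2+Cu^2/T^2\le Ca(u)u^2+Cw/T^2,$$
which is of the required form.

\subsubsection{Part 1 for $uT>1$}
Here, $T^{-2}\le w$. By \eqref{eq:Abound}, the last two terms of \eqref{eq:d} contribute at most $C(a(0)+w)/T^2$ to $\|\cA d\|$. It remains to treat $f(y)=J(T(u-y))$.

By \eqref{eq:asmooth}, the derivative of $2za(z)$ is bounded in absolute value by $C(a(0)+w+(y-u)^2)$ for $z$ between $u$ and $y$. Hence,
$$\|af\|\le\frac{2u\,a(u)}{T}\int_{\mathbb R}|J|+\frac{C(a(0)+w)}{T^2}\le\frac{(1+\delta)\pi u\,a(u)}{T}+\frac{C(a(0)+w)}{T^2}.$$
Since $J$ has integral $0$, the function $J_1(z)=\int_{-\infty}^zJ$ also decays faster than any power. Integration by parts gives
$$\int_y^\infty a'f=\frac{a'(y)}{T}J_1(T(u-y))+\frac1T\int_y^\infty a''(z)J_1(T(u-z))\,dz.$$
By Fubini's theorem and \eqref{eq:asmooth}, the norm of this function of $y$ is at most
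$$\frac CT\int_0^\infty\min\{1,z^2\}\,|J_1(T(u-z))|\,dz\le\frac{Cw}{T^2}.$$
Altogether,
$$\|\cA d\|\le a(u)\Big(\frac{(1+\delta)\pi u}{T}+\frac C{T^2}\Big)+\frac{Cw}{T^2}.$$
For $uT>1$, the expression in parentheses is at most $\Gamma(u,T)$, provided that the constant in $\Gamma$ is large enough.

\subsection{Proof of Lemma \ref{lem:stable}}
Primes denote quantities computed under $Q$. Let $\mathcal E=\{x:|q_x-p_x|>2\sqrt\eta\,\sigma_x\}$. By \eqref{eq:nbd},
$$\sum_{x\in\mathcal E}|q_x-p_x|\le2\eta\Phi_*(P),\qquad\sum_{x\in\mathcal E}\sigma_x\le\sqrt\eta\,\Phi_*(P).$$
Since $\sigma'_x\le\sigma_x+|q_x-p_x|$, \eqref{eq:elem} shows that $\mathcal E$ contributes at most $C\Delta$ to $\Phi_l(Q)$ and $\Psi_*(Q)$.

For $x\notin\mathcal E$ with $p_x>0$, both $|q_x/p_x-1|$ and $|u'_x-u_x|$ are at most $2\sqrt\eta\le1/2$. So, the bins of $Q$ divide $\cB_b\setminus\mathcal E$ into at most three parts. Let $L=\ln(e+\rho_b)$. The parts with $\sum w_x<\rho_b/L$ have $\sum\sigma'_x\le C\sum_{x\in\cB_b}\sigma_x/L$. Summed over $b$, they contribute at most $C\Psi_*(P)$.

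A letter in any other part has
$$L'_x\ge\ln\big(e+\rho_b/(2L)\big)\ge\max\{1,L-\ln(2L)\},$$
so that $L/L'_x\le1+C/\sqrt L$. For such a letter,
$$\varphi'_x\le\varphi_x\big(1+C\sqrt\eta+C/\sqrt L\big),\qquad\psi'_x\le C\psi_x,\qquad a'_{l,x}\le a_{l,x}+C\sqrt\eta,$$
where the last inequality uses \eqref{eq:alip}. Summing over these letters and using $\varphi_x/\sqrt L\le3\psi_x$ completes the proof.

\end{document}
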